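\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\D{\mathcal{D}}
\renewcommand\S{\mathcal{S}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\ev[2]{\langle#1,#2\rangle}
\newcommand\hot{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[Representations of $\D_E$ and $\D'_E$ without modulation invariance]{Sequence space representations for translation invariant function and distribution spaces}
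\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere and Neyt showed that $\D_E\cong E_d\hot s$ and $\D'_E\cong E_d\hot s'$ if translations and modulations act on the Banach space $E$ with polynomially bounded norms. We prove that one explicit mapping, independent of $E$, yields both isomorphisms, and that it does so precisely when $\D_E$ is stable under multiplication by smooth periodic functions. No growth condition on the translations is needed. For polynomially bounded translations, and with no assumption on modulations, we characterize the Banach spaces $X$ with $\D_E\cong X\hot s$ and show that they are the ones with $\D'_E\cong X\hot s'$. Finally, we prove that polynomial growth of the modulations is the optimal growth condition and that, without modulation invariance, $\D_E$ need not be isomorphic to any K\"othe echelon space with Banach coefficients.
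\end{abstract}
\maketitle

\section{Introduction}
Most of the spaces of Schwartz's theory of distributions are known to be isomorphic to sequence spaces. A model result, due to Valdivia \cite{Valdivia} and Vogt \cite{Vogt}, is that
\[
\D_{L^p}=\{f\in C^\infty(\R^n)\mid \partial^\alpha f\in L^p,\ \forall\alpha\in\N^n\}\cong \ell^p\hot s,
\]
where $s$ is the space of rapidly decreasing sequences. Explicit isomorphisms were found later by Ortner and Wagner \cite{OW} and, for all spaces in the Valdivia--Vogt tables at once, by Bargetz, Debrouwere, and Nigsch \cite{BDN}, who used Wilson bases. Recent developments for ultradifferentiable functions can be found in \cite{DN2,DN3}.

Dimovski, Pilipovi\'c, and Vindas \cite{DPV} replaced $L^p$ by an arbitrary translation invariant Banach space of tempered distributions $E$. This leads to the spaces
\[
\D_E=\{f\mid \partial^\alpha f\in E,\ \forall \alpha\in\N^n\},\qquad
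\D'_E=\{f\mid f*\varphi\in E,\ \forall\varphi\in\D(\R^n)\},
\]
the second of which is due to Debrouwere and Neyt \cite{DN}. The main theorem of the latter paper \cite[Theorem 4.1]{DN} asserts that
\begin{equation}\label{DN}
\D_E\cong E_d\hot s\qquad\text{and}\qquad \D'_E\cong E_d\hot s',
\end{equation}
where $E_d$ is the discrete space of Debrouwere and Prangoski \cite{DP}. It is assumed there that $E$ is a translation-modulation invariant Banach space (TMIB) \cite{DPPV} or the dual of one (DTMIB). In particular, all translations and all modulations must act on $E$ with polynomially bounded norms. The proof uses the Pe\l czy\'nski decomposition method and is not constructive. To our knowledge, \eqref{DN} is the most general representation of $\D_E$ and $\D'_E$ in the literature.

Modulations play no role in the definition of $\D_E$ and $\D'_E$. It is therefore natural to ask whether a representation such as \eqref{DN} holds for every translation invariant $E$, and whether it can be made explicit. We answer these questions as follows.

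\smallskip
\noindent$(i)$ The coefficient mapping $W$ of a fixed local cosine basis realizes both isomorphisms in \eqref{DN} if and only if $\D_E$ is stable under multiplication by smooth $\Z^n$-periodic functions (Theorem \ref{main-1}). The growth of the translations is irrelevant, and it is enough that the \emph{integer} modulations have polynomially bounded norms.

\noindent$(ii)$ For every $E$ in the class of \cite{DPV}, or dual to it, and every Banach space $X$, we give a necessary and sufficient condition for $\D_E\cong X\hot s$. The same condition characterizes $\D'_E\cong X\hot s'$ (Theorem \ref{main-2}).

\noindent$(iii)$ The polynomial bound on the modulations cannot be replaced by any larger non-decreasing submultiplicative bound, even if translations are isometries and any Banach space is allowed in place of $E_d$ (Theorem \ref{main-3}).

\noindent$(iv)$ In every dimension there is an $E$ in the class of \cite{DPV} such that $\D_E$ is not isomorphic to any K\"othe echelon space, even with coefficients in varying Banach spaces (Theorem \ref{main-4}).
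\smallskip

The idea of using a compactly supported orthonormal basis of time-frequency type in $(i)$ comes from \cite{BDN}; we work with the basis of Coifman and Meyer \cite{CM} because it consists of integer translates. The condition in $(ii)$ is in the spirit of the isomorphism theorem of Aytuna, Krone, and Terzio\u{g}lu \cite{AKT} for nuclear spaces, and its sufficiency rests on Vogt's decomposition lemma \cite{Vogt}. The obstruction in $(iv)$ is topological. It combines the index of a Wiener--Hopf operator with Douady's idea \cite{Douady} of separating components of the general linear group of a direct sum by the index of a corner.

Sections \ref{sect-prelim} and \ref{sect-TIB} contain the notation and the basic facts about translation invariant spaces. The four theorems are stated in Section \ref{sect-stat}, together with some consequences and examples. We prove $(i)$ in Section \ref{sect-cos}, $(ii)$ in Section \ref{sect-fact}, and $(iii)$ and $(iv)$ in Section \ref{sect-opt}.

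\section{Preliminaries}\label{sect-prelim}
The spaces $\D,\D_K,\S,\D',\S'$ are taken on $\R^n$, and $\ev{\cdot}{\cdot}$ is the bilinear pairing. We put $\|\varphi\|_{C^N}=\max_{|\alpha|\le N}\|\partial^\alpha\varphi\|_{L^\infty}$, $T_xf=f(\cdot-x)$, and $M_\xi f(t)=e^{2\pi i\xi\cdot t}f(t)$. The Fourier transform has kernel $e^{-2\pi i\xi\cdot x}$, and $m(D)$ is the Fourier multiplier with symbol $m$. The smooth $\Z^n$-periodic functions form the space $C^\infty(\T^n)$. We fix $\eta\in\D$ with $\sum_{k\in\Z^n}T_k\eta=1$. Operators are linear and continuous. If $X$ is a Banach space, $X^m$ carries the $\ell^1$-sum norm. A \emph{Banach sequence space} is a Banach space continuously included in $\C^{\Z^n}$.

Let $(X_i)$ be a countable family of Banach spaces and let $\rho_i\ge1$ satisfy $\sum_i\rho_i^{-N}<\infty$ for some $N$. For $x\in\prod_iX_i$ and $N\in\Z$ we set $|x|_N=\sum_i\rho_i^N\|x_i\|$, and we define
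\[
\Lambda(\rho_i;X_i)=\varprojlim_{N\in\N}\{x\mid |x|_N<\infty\},\qquad
\Lambda'(\rho_i;X_i)=\varinjlim_{N\in\N}\{x\mid |x|_{-N}<\infty\}.
\]
We shall use the standard projective description of $\Lambda'(\rho_i;X)$ (cf.\ \cite{BMS}): this space consists of those $x$ for which all the seminorms
\begin{equation}\label{proj}
\sup_i a_i\|x_i\|,\qquad\text{where } 0\le a_i=O(\rho_i^{-N})\text{ for every }N,
\end{equation}
are finite, these seminorms generate its topology, and each bounded set is bounded for some $|\cdot|_{-N}$.

For the index set $\N^n$, $\rho_l=1+|l|$, and $X_l=X$ we obtain $s(X)\cong X\hot s$ and $s'(X)\cong X\hot s'$ (see \cite[Section 2]{DN}). After enumerating $\N^n$ by increasing length, one may equally use the indices $i=1,2,\dots$ and $\rho_i=i$. Suppose that $p,q\geq 1$ and $r_j\ge2$ are integers with $2r_j\le r_{j+1}\le r_j^q$ for $j\in\N$. Concatenation of the blocks gives
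\begin{equation}\label{concat}
\Lambda(r_j;X^{r_j^p})\cong s(X),\qquad \Lambda'(r_j;X^{r_j^p})\cong s'(X),
\end{equation}
since for $j\geq1$ the entries of the $j$th block receive indices between $r_j^{1/q}$ and $2r_j^p$.

\begin{lemma}[{\cite[Proposition 1.2 and the subsequent remark]{Vogt}}]\label{PV}
Let $X$ be a Banach space and let $Z$ be $s(X)$ or $s'(X)$. If a locally convex space $F$ and $Z$ are each isomorphic to a complemented subspace of the other, then $F\cong Z$.
\end{lemma}

More generally, a \emph{K\"othe echelon space with Banach coefficients} is a Fr\'echet space of the form
\begin{equation}\label{Kothe}
\Big\{x\in\prod_{i\in I}X_i\ \Big|\ (w_N(i)\|x_i\|)_{i\in I}\in\ell,\ \forall N\in\N\Big\},
\end{equation}
with seminorms $|x|_N=\|(w_N(i)\|x_i\|)_i\|_\ell$. Here $I$ is any set, the $X_i$ are non-zero Banach spaces, $0\le w_N\le w_{N+1}$, and $\ell$ is $c_0(I)$ or $\ell^q(I)$, $1\le q\le\infty$.

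Finally, fix a real $h\in C^\infty(\R)$ with $h(t)=0$ for $t\le-1/4$ and $h(t)^2+h(-t)^2=1$ for all $t$. Put
\[
b(x)=\prod_{j=1}^nh(x_j)h(1-x_j),\qquad
u_l(x)=2^{n/2}b(x)\prod_{j=1}^n\cos\big(\pi(l_j+\tfrac12)x_j\big),\quad l\in\N^n.
\]
Then $\{T_ku_l\mid k\in\Z^n,\ l\in\N^n\}$ is an orthonormal basis of $L^2(\R^n)$, namely, a tensor power of the local cosine basis \cite{CM,AWW}. For $\varphi\in\D$, $c\in\C^{\Z^n}$, and $f\in\D'$ we define
\[
S_\varphi c=\sum_{k\in\Z^n}c_kT_k\varphi,\qquad
R_\varphi f=(\ev{f}{T_k\varphi})_{k\in\Z^n},\qquad
Wf=(R_{u_l}f)_{l\in\N^n}.
\]

\section{Translation invariant Banach spaces of distributions and their duals}\label{sect-TIB}
\subsection{Definition and basic properties}
\begin{definition}
A Banach space $E$ is a \emph{translation invariant Banach space of distributions} (TIB) if there are dense continuous inclusions $\D\hookrightarrow E\hookrightarrow\D'$ and $T_xE\subseteq E$ for all $x\in\R^n$. The dual of a TIB is called a DTIB. A TIB or DTIB is \emph{tempered} if $\|T_x\|_{\LL(E)}\le C(1+|x|)^\tau$ for some $C,\tau>0$.
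\end{definition}

The tempered TIB are the spaces studied in \cite{DPV}. They and their duals satisfy $\S\subseteq E\subseteq\S'$ continuously \cite[Theorem 1]{DPV}. A TMIB is the same as a tempered TIB on which all $M_\xi$ act with polynomially bounded norms.

Let $E$ be a TIB. By the density of $\D$, the submultiplicative function $x\mapsto\|T_x\|_{\LL(E)}$ is lower semicontinuous. Baire's theorem shows that it is locally bounded, so the translation group is strongly continuous. Integrating it gives $E*\D\subseteq E$ and
\begin{equation}\label{conv}
\|f*\kappa\|_E\le\|f\|_E\int_{\R^n}|\kappa(x)|\,\|T_x\|_{\LL(E)}\,dx,\qquad f\in E,\ \kappa\in\D .
\end{equation}
By transposition, \eqref{conv} also holds for DTIB. In the tempered case it holds for all $\kappa\in\S$.

\subsection{The associated test function, distribution, and discrete spaces}
Let $E$ be a TIB or DTIB, and let $\D_E,\D'_E\subseteq\D'$ be as in the introduction. The space $\D_E$ is a Fr\'echet space for the norms $\|f\|_{E,N}=\max_{|\alpha|\le N}\|\partial^\alpha f\|_E$. We endow $\D'_E$ with the seminorms
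\[
p_B(f)=\sup_{\varphi\in B}\|f*\varphi\|_E,\qquad B\subset\D\text{ bounded},
\]
which are finite by the closed graph theorem. Note that $\D_E\subseteq E\subseteq\D'_E$ and $\D'_E*\D\subseteq\D_E$. The next lemma shows that our definition extends the one in \cite{DN}.

\begin{lemma}\label{agree}
If $E$ is tempered, then $\D'_E\subseteq\S'$, $\D'_E*\S\subseteq E$, and $p_B$ is a continuous seminorm on $\D'_E$ for each bounded $B\subset\S$.
\end{lemma}
\begin{proof}
Let $f\in\D'_E$. On test functions supported in a fixed ball about $0$, the mapping $\varphi\mapsto f*\varphi\in E$ is continuous for some $C^N$-norm. Since $\delta$ is a finite sum of derivatives of $C^N$-functions supported in a smaller ball, $f$ is a finite sum of derivatives of elements of $E$. Hence $f\in\S'$. Write $\varphi\in B$ as $\sum_kT_k\varphi_k$ with $\varphi_k=\eta T_{-k}\varphi$. The set $B'=\{(1+|k|)^{\tau+n+1}\varphi_k\mid\varphi\in B,\ k\in\Z^n\}$ is bounded in $\D$, and $\sum_k\|T_k(f*\varphi_k)\|_E\le Cp_{B'}(f)$.
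\end{proof}

Fix a non-zero $\chi\in\D((-\frac12,\frac12)^n)$. As in \cite[Definition 5.1]{DP}, we set
\[
E_d=\{c\in\C^{\Z^n}\mid S_\chi c\in E\},\qquad\|c\|_{E_d}=\|S_\chi c\|_E.
\]
This is a Banach sequence space, because $R_{\overline\chi}S_\chi=\|\chi\|_{L^2}^2\id$.

\section{Statement of the main results and some consequences}\label{sect-stat}
Our first theorem determines when $W$ is a sequence space representation.

\begin{theorem}\label{main-1}
Let $E$ be a TIB or DTIB. The following are equivalent:
\begin{itemize}
\item[$(i)$] $gf\in\D_E$ for all $g\in C^\infty(\T^n)$ and $f\in\D_E$.
\item[$(ii)$] $W(\D_E)=s(X)$ for some Banach sequence space $X$.
\item[$(iii)$] $W(\D'_E)=s'(X)$ for some Banach sequence space $X$.
\end{itemize}
In that case $X=E_d$, and
\[
W:\D_E\to s(E_d)\qquad\text{and}\qquad W:\D'_E\to s'(E_d)
\]
are topological isomorphisms with inverse $c\mapsto\sum_lS_{u_l}c_l$.
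\end{theorem}

\begin{corollary}\label{cor-1}
Let $E$ be a TIB or DTIB on which the modulations $M_k$, $k\in\Z^n$, act with polynomially bounded norms. Then $W$ realizes both isomorphisms in \eqref{DN}. This applies in particular to every TMIB and DTMIB.
\end{corollary}
\begin{proof}
For $g\in C^\infty(\T^n)$ the series $\sum_k\widehat g(k)M_k$ converges in $\LL(E)$, whence $gE\subseteq E$. The Leibniz rule gives Theorem \ref{main-1}$(i)$.
\end{proof}

We turn to arbitrary isomorphisms. Fix $\zeta\in\D$ with $\zeta(\xi)=1$ for $|\xi|\le1$ and $\zeta(\xi)=0$ for $|\xi|\ge2$, and put $L_r=\zeta(D/r)$ for $r\geq1$.

\begin{theorem}\label{main-2}
Let $E$ be a tempered TIB or DTIB and let $X$ be a Banach space. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\D_E\cong X\hot s$.
\item[$(ii)$] $\D'_E\cong X\hot s'$.
\item[$(iii)$] There are an integer $p\ge2$ and, for $r=2,3,\dots$, operators
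\[
E\xrightarrow{V_r}X^{r^p}\xrightarrow{U_r}E,\qquad X^r\xrightarrow{V'_r}E\xrightarrow{U'_r}X^r,
\]
whose norms are bounded by a polynomial in $r$, such that
\begin{equation}\label{fact}
U_rV_r=L_r\qquad\text{and}\qquad U'_r(L_{r^p}-L_r)V'_r=\id_{X^r}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor-2}
Let $E$ be a tempered TIB or DTIB that is isomorphic, as a Banach space, to $c_0$ or to $\ell^q$, $1\le q<\infty$. Then $\D_E\cong E\hot s$ and $\D'_E\cong E\hot s'$.
\end{corollary}
\begin{proof}
Take $X=E$ and $p=3$. The first factorization in \eqref{fact} is trivial. The fixed points of $L_{r^3}-L_r$ form a closed infinite dimensional subspace of $E$. By Pe\l czy\'nski's theorem \cite[Proposition 2.a.2 and its proof]{LT}, it contains a subspace that is $C$-isomorphic to $E$ and $C$-complemented in $E$, with $C$ independent of $r$. As the Banach--Mazur distance from $E^r$ to $E$ is $O(r)$, the second factorization follows.
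\end{proof}

\begin{examples}
In general, the following spaces are neither TMIB nor DTMIB.

$(i)$ Corollary \ref{cor-1} applies to $L^q_w$, $1\le q\le\infty$, for every continuous weight $w>0$ with $w(x+y)\le Cw(x)e^{C|y|}$.

$(ii)$ It also applies to $\{f\in\S'\mid v\widehat f\in L^1\}$, where $\widehat f$ is required to be a function and $v(\xi)=\operatorname{dist}(\xi,\Z^n)^{-1/2}$. This space is invariant under $M_\xi$ only for $\xi\in\Z^n$.

$(iii)$ The homogeneous Sobolev space $E=\dot H^\sigma(\R^n)$, $0<\sigma<n/2$, violates Theorem \ref{main-1}$(i)$: if $\widehat f=|\xi|^{-n/2}1_{\{|\xi|\le1/2\}}$, then $f\in\D_E$ but $M_kf\notin E$ for $k\in\Z^n\setminus\{0\}$. Nevertheless, $\D_E\cong\ell^2\hot s$ and $\D'_E\cong\ell^2\hot s'$ by Corollary \ref{cor-2}.
\end{examples}

The last two theorems show what happens when the assumption on the modulations is relaxed or dropped.

\begin{theorem}\label{main-3}
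Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing and subadditive. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\omega(t)=O(\log t)$ as $t\to\infty$.
\item[$(ii)$] Every modulation invariant TIB $E$ with $\|M_\xi\|_{\LL(E)}=O(e^{\omega(|\xi|)})$ satisfies \eqref{DN}.
\item[$(iii)$] For every such $E$ on which the translations are isometries, there is a Banach space $X$ with $\D_E\cong X\hot s$ or $\D'_E\cong X\hot s'$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main-4}
For every $n\geq 1$ there is a tempered TIB $E$ on $\R^n$ such that $\D_E$ is not isomorphic to any K\"othe echelon space with Banach coefficients.
\end{theorem}

\section{The local cosine characterization of $\D_E$ and $\D'_E$}\label{sect-cos}
\subsection{Local cosine expansions in $\D'$}
All $u_l$ are supported in $K_0=[-1,2]^n$. For each $M\in\N$ there are $v_{l,\alpha}\in\D_{K_0}$ such that
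\begin{equation}\label{osc}
u_l=\sum_{|\alpha|\le M}\partial^\alpha v_{l,\alpha},\qquad
\|v_{l,\alpha}\|_{C^N}\le C_{M,N}(1+|l|)^{N-M},\quad N\in\N .
\end{equation}
Indeed, $u_l$ is $2^{-n/2}$ times the sum of the $2^n$ functions $be_\nu$, where $e_\nu(x)=e^{i\nu\cdot x}$ and $\nu_j=\pm\pi(l_j+\frac12)$. Choose $j$ with $|\nu_j|$ maximal and write
\[
be_\nu=(i\nu_j)^{-M}\sum_{m=0}^M(-1)^m\binom Mm\partial_j^{M-m}(e_\nu\,\partial_j^mb).
\]
The case $M=0$ of \eqref{osc} reads $\|u_l\|_{C^N}\le C_N(1+|l|)^N$.

Let $\varphi\in\D$. The coefficients $\ev{\varphi}{T_ju_l}$ vanish for $j$ outside a finite set and, by \eqref{osc}, decrease rapidly in $l$. Hence the $L^2$-expansion of $\varphi$ converges in $\D$. With $(\sigma_jc)_k=c_{k+j}$, it follows that, coordinatewise,
\begin{equation}\label{expand}
R_\varphi f=\sum_{j,l}\ev{\varphi}{T_ju_l}\,\sigma_j(Wf)_l,\qquad f\in\D'.
\end{equation}
In particular, $W$ is injective on $\D'$. Moreover, if $X$ is a Banach sequence space and $c\in s'(X)$, then $\sum_lS_{u_l}c_l$ converges in $\D'$, and its sum is $W^{-1}c$ by orthonormality.

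\subsection{Continuity of $W$ and its inverse}
Let $E$ be a TIB or DTIB. We call a Banach sequence space $X$ \emph{adapted} to $E$ if $S_\varphi X\subseteq E$ and $R_\varphi E\subseteq X$ for all $\varphi\in\D$.

\begin{proposition}\label{adapted}
If $X$ is adapted to $E$, then $X=E_d$, the mapping $W:\D_E\to s(X)$ is a topological isomorphism, and $W^{-1}$ maps $s'(X)$ continuously into $\D'_E$.
\end{proposition}
\begin{proof}
Clearly $X\subseteq E_d$, and $R_{\overline\chi}S_\chi=\|\chi\|_{L^2}^2\id$ gives the reverse inclusion. Let $K$ be compact. By the closed graph theorem, the bilinear mappings $(\varphi,c)\mapsto S_\varphi c$ and $(\varphi,f)\mapsto R_\varphi f$ are separately continuous on $\D_K\times X$ and $\D_K\times E$, hence continuous. Thus there are $C,N$ with
\begin{equation}\label{bil}
\|S_\varphi c\|_E\le C\|\varphi\|_{C^N}\|c\|_X,\qquad
\|R_\varphi f\|_X\le C\|\varphi\|_{C^N}\|f\|_E,\qquad\varphi\in\D_K.
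\end{equation}
By \eqref{osc} we have $R_{u_l}f=\sum_\alpha(-1)^{|\alpha|}R_{v_{l,\alpha}}\partial^\alpha f$, while $\partial^\alpha S_{u_l}=S_{\partial^\alpha u_l}$. Therefore, for all $M$ and $\alpha$,
\[
\|R_{u_l}f\|_X\le C_M(1+|l|)^{N-M}\|f\|_{E,M},\qquad
\|\partial^\alpha S_{u_l}c\|_E\le C_\alpha(1+|l|)^{N+|\alpha|}\|c\|_X .
\]
This proves the assertion about $\D_E$. Now let $B\subset\D$ be bounded. The functions $u_l*\varphi=\sum_\alpha v_{l,\alpha}*\partial^\alpha\varphi$, $\varphi\in B$, are supported in a fixed compact set, and each of their $C^N$-norms decreases rapidly in $l$, uniformly in $\varphi$. Since $(S_{u_l}c_l)*\varphi=S_{u_l*\varphi}c_l$, \eqref{bil} shows that, for $c\in s'(X)$, we have $W^{-1}c\in\D'_E$ and $p_B(W^{-1}c)\le C_{B,M}|c|_{-M}$ for every $M$.
\end{proof}

For TMIB and DTMIB, the first assertion of the next result follows from \cite[Propositions 5.7 and 5.10]{DP}.

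\begin{proposition}\label{module}
Assume Theorem \ref{main-1}$(i)$. Then $E_d$ is adapted to $E$, and $W$ maps $\D'_E$ continuously into $s'(E_d)$.
\end{proposition}
\begin{proof}
Let $c\in E_d$. Choose a mollifier $\kappa\in\D$ such that $\chi_1=\chi*\kappa$ is non-zero and supported in $(-\frac12,\frac12)^n$. Then $S_{\chi_1}c=(S_\chi c)*\kappa\in\D_E$. If $\varphi\in\D$ is supported in the open set $\{\chi_1\ne0\}$, then
\[
S_\varphi c=\Big(\sum_kT_k(\varphi/\chi_1)\Big)S_{\chi_1}c\in\D_E .
\]
Every test function is a finite sum of translates of such $\varphi$, and $S_{T_x\varphi}=T_xS_\varphi$. Hence $S_\varphi E_d\subseteq E$ for all $\varphi\in\D$.

The multiplication $C^\infty(\T^n)\times\D_E\to\D_E$ is separately continuous by the closed graph theorem, hence continuous. So there are $C,N$ such that
\begin{equation}\label{modloss}
\|M_mf\|_E\le C(1+|m|)^N\|f\|_{E,N},\qquad m\in\Z^n,\ f\in\D_E .
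\end{equation}
Let $B\subset\D$ be bounded and let $\varphi\in B$. The function $g(x,t)=\sum_k\chi(x-k)\varphi(x-k-t)$ is periodic in $x$, with Fourier coefficients
\[
\kappa_m(t)=\int_{\R^n}\chi(x)\varphi(x-t)e^{-2\pi im\cdot x}dx,\qquad m\in\Z^n.
\]
Integration by parts shows that $\{(1+|m|)^M\kappa_m\mid m\in\Z^n,\ \varphi\in B\}$ is bounded in $\D$ for each $M$. For $f\in\D'$ we have $S_\chi R_\varphi f(x)=\ev{f}{g(x,x-\cdot)}$. We obtain the following analogue of Janssen's representation of the Gabor frame operator, with locally uniform convergence:
\[
S_\chi R_\varphi f=\sum_{m\in\Z^n}M_m(f*\kappa_m).
\]
Let $B'$ be the bounded set of all $(1+|m|)^{N+n+1}\partial^\alpha\kappa_m$ with $|\alpha|\le N$, $m\in\Z^n$, and $\varphi\in B$. If $f\in\D'_E$, then \eqref{modloss} shows that the series converges absolutely in $E$ and that
\[
\sup_{\varphi\in B}\|R_\varphi f\|_{E_d}\le C'p_{B'}(f).
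\]
In particular, $E_d$ is adapted to $E$. If $(a_l)$ is rapidly decreasing, we may take $B=\{a_lu_l\mid l\in\N^n\}$. In view of \eqref{proj}, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
By Propositions \ref{adapted} and \ref{module}, $(i)$ implies that both mappings in the theorem are topological isomorphisms. Hence $(ii)$ and $(iii)$ hold, and only with $X=E_d$.

Suppose that $(ii)$ or $(iii)$ holds. Then a sequence $c$ lies in $X$ exactly when $S_{u_0}c$ lies in $\D_E$ or $\D'_E$, respectively. These spaces are translation invariant, so each $\sigma_j$ maps $X$ into itself, continuously by the closed graph theorem.

$(iii)\Rightarrow(ii)$ By Proposition \ref{adapted}, it suffices to show that $X$ is adapted to $E$. If $f\in E$, then $Wf\in s'(X)$, so the series \eqref{expand} converges in $X$. If $c\in X$, put $\mu=\sum_kc_k\delta_k$. Then $(W\mu)_l=\sum_{j\in K_0\cap\Z^n}u_l(j)\sigma_jc$ is bounded in $X$. Hence $\mu\in\D'_E$, and $S_\varphi c=\mu*\varphi\in E$ for all $\varphi\in\D$.

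$(ii)\Rightarrow(i)$ Let $f\in\D_E$ and $g\in C^\infty(\T^n)$. By periodicity and \eqref{expand},
\[
(W(gf))_l=R_{gu_l}f=\sum_{j,l'}\ev{u_l}{gT_ju_{l'}}\,\sigma_j(Wf)_{l'} .
\]
Only $j\in K_0-K_0$ contribute, and $|\ev{u_l}{gT_ju_{l'}}|\le C_M(1+|l|)^{-M}(1+|l'|)^M$ for every $M$ by \eqref{osc}. Thus $W(gf)\in s(X)$, that is, $gf\in\D_E$.
\end{proof}

\section{The factorization criterion}\label{sect-fact}
In this section $E$ is a tempered TIB or DTIB.

\subsection{A scale of Besov type}
By \eqref{conv}, for each $m\in\D$ the operators $m(D/r)$, $r\ge1$, are uniformly bounded on $E$. Note that $L_rL_{r'}=L_r$ if $r'\ge2r$. Put $\Delta_{-1}=0$, $\Delta_0=L_1$, $\Delta_j=L_{2^j}-L_{2^{j-1}}$ for $j\ge1$, and $\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. Then $\widetilde\Delta_j\Delta_j=\Delta_j$ and $\sum_j\Delta_j=\id$ on $\S'$. For $N\in\Z$ let $E^{(N)}$ be the space of all $f\in\S'$ with $\Delta_jf\in E$ for all $j$ and
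\[
\|f\|_N=\sum_{j\ge0}2^{jN}\|\Delta_jf\|_E<\infty .
\]

\begin{lemma}\label{scale}
We have $\D_E=\varprojlim_N E^{(N)}$ and $\D'_E=\varinjlim_N E^{(-N)}$ topologically, and each bounded subset of $\D'_E$ is bounded in some $E^{(-N)}$. The mappings
\[
f\mapsto(\Delta_jf)_j\qquad\text{and}\qquad(f_j)_j\mapsto\sum_j\widetilde\Delta_jf_j
\]
are continuous between $\D_E$ and $\Lambda(2^j;E)$, and between $\D'_E$ and $\Lambda'(2^j;E)$.
\end{lemma}
\begin{proof}
For suitable $m,m_\alpha\in\D$ we can write $\partial^\alpha\Delta_j=2^{j|\alpha|}m(D/2^j)\Delta_j$ and, if $j\geq1$, $\Delta_j=2^{-jN}\sum_{|\alpha|=N}m_\alpha(D/2^j)\partial^\alpha$. Hence $\|f\|_{E,N}\le C\|f\|_N\le C'\|f\|_{E,N+1}$ for $N\in\N$, which gives the description of $\D_E$.

Each Schwartz seminorm of the kernel of $\Delta_j$ is bounded by a power of $2^j$. By Lemma \ref{agree} and \eqref{proj}, the first mapping is thus continuous from $\D'_E$ to $\Lambda'(2^j;E)$. Each Schwartz seminorm of $\widetilde\Delta_j\varphi$ decreases faster than every power of $2^{-j}$, uniformly for $\varphi$ in a bounded subset of $\S$. By \eqref{conv}, the second mapping is thus continuous from $\Lambda'(2^j;E)$ to $\D'_E$. It is a left inverse of the first one. As $\Delta_i\widetilde\Delta_j=0$ for $|i-j|>2$, it is bounded from $|\cdot|_N$ to $\|\cdot\|_N$ for each $N\in\Z$, and the first mapping is isometric for these norms. The remaining assertions follow.
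\end{proof}

By counting the blocks $\Delta_j$ that meet the support of the relevant symbol, we find for $M,N\in\Z$ and $1\le r\le r'$ that
\begin{gather}
\|f\|_{-1}\le C\|f\|_E,\qquad\|f\|_E\le\|f\|_0,\label{e1}\\
\|L_rf\|_M\le Cr^{|M-N|}\|f\|_N,\qquad\|(1-L_r)f\|_N\le Cr^{-1}\|f\|_{N+1},\label{e2}\\
\|(L_{r'}-L_r)f\|_M\le C\max\{r^{M-N},(r')^{M-N}\}\|f\|_N,\label{e3}
\end{gather}
where $C$ does not depend on $f,r,r'$.

\subsection{Proof of Theorem \ref{main-2}}
\begin{proof}[Proof that $(iii)$ implies $(i)$ and $(ii)$]
We verify the assumptions of Lemma \ref{PV}. First take $r_j=2^{j+1}$, so that $L_{r_j}\Delta_j=\Delta_j$. By Lemma \ref{scale}, the mappings
\[
f\mapsto(V_{r_j}\Delta_jf)_j,\qquad(x_j)_j\mapsto\sum_j\widetilde\Delta_jU_{r_j}x_j
\]
are continuous between $\D_E$ and $\Lambda(r_j;X^{r_j^p})$, and between $\D'_E$ and $\Lambda'(r_j;X^{r_j^p})$. By \eqref{fact}, the second is a left inverse of the first. In view of \eqref{concat}, $\D_E$ and $\D'_E$ are isomorphic to complemented subspaces of $s(X)$ and $s'(X)$, respectively.

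Next take $r_0=16$ and $r_{j+1}=r_j^{p+1}$, and put $A_j=L_{r_j^p}-L_{r_j}$ and $\widetilde A_j=L_{2r_j^p}-L_{r_j/2}$. The symbols of the $\widetilde A_j$ are supported in the disjoint annuli $r_j/2\le|\xi|\le4r_j^p$, and $\widetilde A_iA_j=\delta_{ij}A_j$. By \eqref{e1} and \eqref{e3}, for all $N\in\Z$,
\[
\|A_jf\|_N\le C\max\{r_j^{N+1},r_j^{p(N+1)}\}\|f\|_E,\qquad
\|\widetilde A_jf\|_E\le C\max\{r_j^{-N},r_j^{-pN}\}\|f\|_N .
\]
Hence the mappings
\[
(x_j)_j\mapsto\sum_jA_jV'_{r_j}x_j,\qquad f\mapsto(U'_{r_j}\widetilde A_jf)_j
\]
are continuous between $\Lambda(r_j;X^{r_j})$ and $\D_E$, and between $\Lambda'(r_j;X^{r_j})$ and $\D'_E$. Again the second is a left inverse of the first. So $s(X)$ and $s'(X)$ are isomorphic to complemented subspaces of $\D_E$ and $\D'_E$, respectively.
\end{proof}

\begin{proof}[Proof that each of $(i)$ and $(ii)$ implies $(iii)$]
Let $\Phi:\D_E\to s(X)$ or $\Phi:\D'_E\to s'(X)$ be an isomorphism, where now $|x|_N=\sum_{i\ge1}i^N\|x_i\|$. There are integers $a,b,c,a',b',c'$ such that
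\begin{align}
|\Phi f|_{b+1}&\le C\|f\|_a,&\|\Phi^{-1}x\|_c&\le C|x|_b,\label{chain1}\\
\|\Phi^{-1}x\|_{b'+1}&\le C|x|_{a'},&|\Phi f|_{c'}&\le C\|f\|_{b'},\label{chain2}
\end{align}
whenever the right-hand sides are finite. In the first case one chooses $c,b,a$ in this order and uses continuity. In the second case one chooses $a,b,c$ in this order and uses that bounded sets are bounded in a step. The primed indices are found in the same way.

For a finite set $I$ of indices let $\iota_I$ be the inclusion of $X^I$ into $s(X)$, and let $\pi_I$ be the restriction to $I$. Below, $r\geq2$ is an integer, and $C$ and $q$ denote constants that do not depend on $r$, $m$, or $p$.

Take $I=\{1,\dots,r^p\}$. Then $|(1-\iota_I\pi_I)x|_b\le r^{-p}|x|_{b+1}$. By \eqref{e1}, \eqref{e2}, and \eqref{chain1}, the operator
\[
F=L_{2r}\Phi^{-1}(1-\iota_I\pi_I)\Phi L_{2r}
\]
has norm at most $Cr^{q-p}$ on $E$. For all large $p$ this is at most $1/2$ for every $r\ge2$. Since $L_r(1-F)=L_r\Phi^{-1}\iota_I\pi_I\Phi L_{2r}$, the first identity in \eqref{fact} holds with
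\[
U_r=L_r\Phi^{-1}\iota_I,\qquad V_r=\pi_I\Phi L_{2r}(1-F)^{-1}.
\]

Now take $J=\{m+1,\dots,m+r\}$ with $m\ge r$. For each $N\in\Z$ we have $|\iota_Jx|_N\le C_Nm^N\|x\|$ and $\|\pi_Jx\|\le C_Nm^{-N}|x|_N$. Combining \eqref{e2} with \eqref{chain1} and \eqref{chain2}, respectively, we get
\[
\|\pi_J\Phi L_r\Phi^{-1}\iota_J\|\le Cr^qm^{-1},\qquad
\|\pi_J\Phi(1-L_{r^p})\Phi^{-1}\iota_J\|\le Cm^{a'-c'}r^{-p}.
\]
Let $m=r^{p_0}$, with $p_0$ so large that the first bound is at most $1/4$ for every $r\geq2$. For all large $p$ the second one is at most $1/4$ as well. Then $H=\pi_J\Phi(L_{r^p}-L_r)\Phi^{-1}\iota_J$ satisfies $\|H-\id\|\le1/2$ on $X^r$, and the second identity in \eqref{fact} holds with
\[
U'_r=H^{-1}\pi_J\Phi L_{2r^p},\qquad V'_r=L_{2r^p}\Phi^{-1}\iota_J .
\]
Fix one $p$ that is large enough for both constructions. By \eqref{e1}, \eqref{e2}, and \eqref{chain1}, the norms of $U_r,V_r,U'_r,V'_r$ grow at most polynomially in $r$.
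\end{proof}

\section{The optimality of the assumption on the modulations}\label{sect-opt}
\subsection{Modulations of superpolynomial growth}
We use Grothendieck's theorem that every operator $T$ from an $L^1$-space to a Hilbert space is absolutely summing, with $\pi_1(T)\le K_G\|T\|$, and the fact that $\pi_1(\id_{\ell^2_m})\ge\pi_2(\id_{\ell^2_m})=\sqrt m$ \cite{DJT}. Together they show that
\begin{equation}\label{GT}
\sqrt m\le K_G\|U\|\|V\|
\end{equation}
for every factorization $\id_{\ell^2_m}=UV$ through an $L^1$-space.

\begin{proof}[Proof of Theorem \ref{main-3}]
Corollary \ref{cor-1} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ is trivial. Assume $(iii)$. Let $E$ be the closure of $\S$ in the Banach space of all $f\in L^2$ with
\[
\|f\|_E=\|f\|_{L^2}+\sum_{k\in\Z^n}e^{-\omega(|k|)}\|\eta(D-k)f\|_{L^1}<\infty .
\]
This is a TIB on which the translations are isometries. The operators $\eta(D-\xi)$, $\xi\in\R^n$, are uniformly bounded on $L^1$. Hence, for a constant $d$ depending only on $\eta$,
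\[
\|\eta(D-k)M_\xi f\|_{L^1}=\|\eta(D-k+\xi)f\|_{L^1}\le C\sum_{|k'-k+\xi|\le d}\|\eta(D-k')f\|_{L^1}.
\]
In this sum $\omega(|k'|)\le\omega(|k|)+\omega(|\xi|)+\omega(d)$. It follows that $\|M_\xi\|_{\LL(E)}\le Ce^{\omega(|\xi|)}$. By $(iii)$ and Theorem \ref{main-2}, the factorizations \eqref{fact} hold for some $X$.

Each $L_r$ maps $E$ continuously into $L^1$ and $L^1$ continuously into $E$. Thus $L_{2^p}-L_2=L_{2^{p+1}}(L_{2^p}-L_2)$ factors through $L^1$, and so does $\id_X$ by the second identity in \eqref{fact}. Consequently, the identities of all the spaces $X^m$ factor through $L^1$-spaces with uniformly bounded norms. By the first identity in \eqref{fact}, $L_r\in\LL(E)$ factors through an $L^1$-space with norms bounded by a polynomial in $r$.

Choose $g\in\S$ with $\operatorname{supp}\widehat g\subseteq[-1,1]^n$ and $\sum_k|T_k\widehat g|^2=1$, so that the integer translates of $g$ are orthonormal. Given $t\ge2$, put $r=\lceil t+\sqrt n\rceil$ and $m=\lfloor e^{2\omega(t)}\rfloor$. With $e_1$ the first unit vector of $\R^n$, define
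\[
J:\ell^2_m\to E,\qquad Jc=M_{te_1}\sum_{j=1}^mc_jT_{je_1}g .
\]
Only $k$ within a fixed distance of $te_1$ contribute to $\|Jc\|_E$, whence
\[
\|Jc\|_E\le\|c\|_{\ell^2}+Ce^{-\omega(t)}\|c\|_{\ell^1}\le C'\|c\|_{\ell^2}.
\]
The $L^2$-adjoint $J^*$ has norm at most $1$ on $E$, and $J^*L_rJ=J^*J=\id$. By \eqref{GT}, $m$ is bounded by a polynomial in $t$. This is $(i)$.
\end{proof}

\subsection{An index obstruction}
We call an operator between Fr\'echet spaces \emph{regularizing} if it maps some neighborhood of zero into a bounded set. Such operators form an operator ideal. The first lemma isolates the property of K\"othe spaces that will fail in our example.

\begin{lemma}\label{cut}
Let $E$ be a tempered TIB such that $\D_E$ is isomorphic to a K\"othe echelon space with Banach coefficients, and let $\psi\in\D$. Then there is a regularizing projection $P$ on $\D_E$ with $\|(1-P)\psi(D)\|_{\LL(E)}<1$.
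\end{lemma}
\begin{proof}
Let $\Phi$ be an isomorphism from $\D_E$ onto the space \eqref{Kothe}. Choose $N$ with $\|\Phi^{-1}x\|_E\le C|x|_N$; in particular $w_N>0$. By \eqref{e1} and \eqref{e2}, there are $M$ and $C_0$ such that, for all $r\ge1$ and $M'\geq N$,
\[
|\Phi(1-L_r)\Phi^{-1}x|_N\le C_0r^{-1}|x|_M,\qquad|\Phi L_r\Phi^{-1}x|_{M'}\le C_{M',r}|x|_N .
\]
Applying this to a unit vector of $X_i$ and looking at the $i$th coordinate, we obtain
\[
1\le\frac{C_0w_M(i)}{rw_N(i)}+\frac{C_{M',r}w_N(i)}{w_{M'}(i)} .
\]
On $I_r=\{i\mid2C_0w_M(i)\le rw_N(i)\}$ we therefore have $w_{M'}\le2C_{M',r}w_N$ for all $M'\geq N$. So the projection $P_r$ onto the coordinates in $I_r$ is regularizing. Furthermore, $|(1-P_r)x|_N\le2C_0r^{-1}|x|_M$. As $\psi(D):E\to\D_E$ is continuous, we can take $P=\Phi^{-1}P_r\Phi$ with $r$ large.
\end{proof}

Now let $n=1$. Fix a real $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$, and put $a_\pm(\xi)=\theta(\pm\xi-1)$. Then
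\begin{equation}\label{supp}
a_+\theta=a_+,\qquad a_-\theta=0,\qquad a_+a_-=0 .
\end{equation}
We regard $G=L^2(-\infty,0)\oplus L^1(0,\infty)$ as a space of functions on $\R$, and we set $Z=G\oplus L^2(\R)$ and $\Gamma=1-d^2/dx^2$.

Let $m$ be smooth and bounded with all its derivatives. Then $m(D)\Gamma^{-1}$ is the convolution with a function bounded by $C\|m\|_{C^2}(1+|x|)^{-2}$. It follows that
\begin{equation}\label{mult}
\|m(D)\Gamma^{-1}\|\le C\|m\|_{C^2}\quad\text{as an operator }G\to G,\ G\to L^2,\text{ and }L^2\to L^2 .
\end{equation}
Indeed, Young's inequality covers every component except $L^2(-\infty,0)\to L^1(0,\infty)$, and for that one we have
\[
\int_0^\infty\!\!\int_0^\infty\frac{|f(-y)|}{(1+x+y)^2}\,dx\,dy=\int_0^\infty\frac{|f(-y)|}{1+y}\,dy\le\|f\|_{L^2(-\infty,0)} .
\]
Consider the Fr\'echet space $\HH=\{f\in Z\mid\Gamma^Nf\in Z,\ \forall N\in\N\}$, with the norms $\|\Gamma^Nf\|_Z$. It is dense in $Z$, and $\Gamma$ is an automorphism of it. By \eqref{mult}, the multipliers $m(D)$ act continuously on both components of $\HH$. We put
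\[
A=\diag(a_+^2(D),a_-^2(D))\in\LL(\HH).
\]

\begin{lemma}\label{nolift}
There is no projection $\Pi$ on $\HH$ such that $\Pi-A$ is regularizing.
\end{lemma}
\begin{proof}
Suppose that $\Pi$ is such a projection and put $B=\Pi-A$. There is $N$ with $\|\Gamma^MBf\|_Z\le C_M\|\Gamma^Nf\|_Z$ for all $M$. Since $\Gamma$ commutes with $A$, we may replace $\Pi$ by $\Gamma^{N+1}\Pi\Gamma^{-N-1}$ and thus assume that $B\Gamma$ and $\Gamma B$ are bounded for the norm of $Z$.

We follow the construction of the exponential map in $K$-theory. For $t\in\R$ let $\Theta_t$ be the multiplier with symbol $\diag(e^{2\pi ita_+^2},e^{2\pi ita_-^2})$. For $t\in[0,1]$ and $z=e^{2\pi it}$, the operator $v_t=(1+(z-1)\Pi)\Theta_{-t}$ is an automorphism of $\HH$ with inverse $\Theta_t(1+(\overline z-1)\Pi)$. We have
\begin{align*}
v_t&=(1+(z-1)A)\Theta_{-t}+(z-1)(B\Gamma)(\Gamma^{-1}\Theta_{-t}),\\
v_t^{-1}&=\Theta_t(1+(\overline z-1)A)+(\overline z-1)(\Theta_t\Gamma^{-1})(\Gamma B).
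\end{align*}
In both lines, the symbol of the first term is the identity outside $[-2,2]$, because $a_\pm\in\{0,1\}$ there. So this term is the identity plus a multiplier whose entries belong to $\D_{[-2,2]}$ and depend continuously on $t$. By \eqref{mult}, $v_t$ and $v_t^{-1}$ extend to operators on $Z$ that depend continuously on $t$ in the operator norm. Thus $v_0=\id$ and $v_1=\Theta_{-1}$ are joined by a path of invertible operators on $Z$.

Write $Z=Z_1\oplus Z_2$, where $Z_1=L^1(0,\infty)$ and $Z_2=L^2(-\infty,0)\oplus L^2(\R)$. If $v=(v_{ij})$ is invertible on $Z$ with inverse $(w_{ij})$, then
\[
v_{11}w_{11}=1-v_{12}w_{21},\qquad w_{11}v_{11}=1-w_{12}v_{21}.
\]
The operators $v_{12}w_{21}$ and $w_{12}v_{21}$ factor through a Hilbert space. They are therefore weakly compact, and their squares are compact by the Dunford--Pettis property of $L^1$. Hence both right-hand sides are Fredholm operators, and so is $v_{11}$. As the index is locally constant, $(v_1)_{11}$ has index $0$.

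On the other hand, $(v_1)_{11}$ is the Wiener--Hopf operator on $L^1(0,\infty)$ with symbol $e^{-2\pi ia_+^2}\in1+\D(\R)$. By Krein's theorem \cite{Krein}, a Wiener--Hopf operator on $L^1(0,\infty)$ with a nowhere vanishing symbol in $1+\mathcal FL^1$ is Fredholm, and its index equals, up to sign, the winding number of the symbol. Here the winding number is $-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-4}]
\emph{The case $n=1$.} Let $E$ be the closure of $\S$ in the Banach space of all $f\in L^2(\R)$ with
\[
\|f\|_E=\|f\|_{L^2(\R)}+\|\theta(D)f\|_{L^1(0,\infty)}<\infty .
\]
The Cauchy--Schwarz inequality gives $\|T_x\|_{\LL(E)}\le1+C|x|^{1/2}$, so $E$ is a tempered TIB. Define
\[
\alpha f=(a_+(D)f,a_-(D)f),\qquad\beta(f_1,f_2)=a_+(D)f_1+a_-(D)f_2 .
\]
Since $\theta(D)$ maps $E$ into $G$, \eqref{supp} and \eqref{mult} show that $\alpha\Gamma^{-1}:E\to Z$ is continuous. They also give $\|\beta\Gamma^{-1}f\|_E\le C\|f\|_Z$ on $\S\oplus\S$, so $\beta\Gamma^{-1}:Z\to E$ is continuous by density. As $\alpha$ and $\beta$ commute with differentiation, we obtain operators $\alpha:\D_E\to\HH$ and $\beta:\HH\to\D_E$. They satisfy
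\[
\alpha\beta=A,\qquad\beta\alpha=1-\psi(D),\qquad\text{where }\psi=1-a_+^2-a_-^2\in\D(\R).
\]

Suppose that $\D_E$ is isomorphic to a K\"othe echelon space with Banach coefficients. Take $P$ from Lemma \ref{cut} and put $Q=1-P$ and $F=Q\psi(D)$. The operator $F$ maps $E$ continuously into $\D_E$, and $1-F$ is invertible on $E$. Hence $(1-F)^{-1}=1+F(1-F)^{-1}$ acts on $\D_E$, where it differs from the identity by a regularizing operator. Set
\[
\Pi=\alpha Q(1-F)^{-1}Q\beta\in\LL(\HH).
\]
Since $Q\beta\alpha Q=(1-F)Q$, we have $\Pi^2=\Pi$. Both $Q$ and $(1-F)^{-1}$ equal the identity modulo regularizing operators, so $\Pi-A=\Pi-\alpha\beta$ is regularizing. This contradicts Lemma \ref{nolift}.

\emph{The case $n\ge2$.} We keep the above space $E$ and construct a tempered TIB $\widetilde E$ on $\R^n$ with $\D_{\widetilde E}\cong\D_E$. Write $x=(x_1,x')$, let $H$ be the Hilbert space with norm $\|(1+|x'|)^nf\|_{L^2}$, and let $\Sigma f=\int f(\cdot,x')dx'$. The operator $\Sigma:H\to L^2(\R)$ has the right inverse $f\mapsto f\otimes\kappa$, where $\kappa\in\D(\R^{n-1})$ has integral $1$. Put
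\[
\widetilde E=\{f\in H\mid\Sigma f\in E\}=(E\otimes\kappa)\oplus\ker\Sigma,\qquad\|f\|_{\widetilde E}=\|f\|_H+\|\Sigma f\|_E .
\]
Test functions are dense in both summands and $\Sigma T_x=T_{x_1}\Sigma$, so $\widetilde E$ is a tempered TIB. On $\D_H$, the operator $\Sigma$ commutes with $\partial_1$ and annihilates the other partial derivatives. With $Y=\D_H\cap\ker\Sigma$ we thus get
\[
\D_{\widetilde E}\cong\D_E\oplus Y,\qquad\D_H\cong\D_{L^2(\R)}\oplus Y .
\]
By Corollary \ref{cor-2}, the second isomorphism reads $s(\ell^2)\cong s(\ell^2)\oplus Y$.

On the functions with spectrum in $(-\infty,0]$, the norms of $E$ and $L^2$ coincide. So $1_{(-\infty,0]}(D)$ is a projection on $\D_E$. Cutting the Fourier transform into unit intervals identifies its range with $s(L^2(0,1))\cong s(\ell^2)$. As $s(\ell^2)$ is isomorphic to its square, $\D_E\cong\D_E\oplus s(\ell^2)$. We conclude that
\[
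\D_{\widetilde E}\cong\D_E\oplus s(\ell^2)\oplus Y\cong\D_E\oplus s(\ell^2)\cong\D_E .\qedhere
\]
\end{proof}

\end{document}
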